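\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}

\def\Ext{\operatorname{Ext}}\def\Hom{\operatorname{Hom}}
\def\Mod{\operatorname{\mathsf{Mod}}}\def\mod{\operatorname{\mathsf{mod}}}
\def\coh{\operatorname{\mathsf{coh}}}\def\proj{\operatorname{\mathsf{proj}}}
\def\add{\operatorname{\mathsf{add}}}
\def\lex{\operatorname{\mathsf{lex}}}\def\Lex{\operatorname{\mathsf{Lex}}}
\def\dfct{\operatorname{\mathsf{def}}}\def\Eff{\operatorname{\mathsf{Eff}}}
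\newcommand{\A}{\mathcal{A}}\newcommand{\B}{\mathcal{B}}\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}\renewcommand{\H}{\mathcal{H}}\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}\newcommand{\T}{\mathcal{T}}\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}\newcommand{\HH}{\mathbb{H}}
\newcommand{\sa}{\mathsf{a}}\newcommand{\st}{\mathsf{t}}
\newcommand{\Sig}{\mathscr{S}}\newcommand{\m}{\mathfrak{m}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Ker}{\operatorname{Ker}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\xto}{\xrightarrow}

\begin{document}
\title[Auslander's formula and hearts]{Auslander's formula and hearts of extension-closed subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the extriangulated categories $\C$ with weak kernels for which Auslander's defects give a localization sequence $\dfct\C\to\mod\C\to\lex\C$.
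The sequence exists for every exact category with weak kernels and enough injectives.
It also exists for every contravariantly finite extension-closed subcategory of a triangulated category, whether or not it belongs to a cotorsion pair, and $\lex\C$ is then a localization of the triangulated category.
A relative version identifies the heart of any cotorsion pair $(\U,\V)$ in any extriangulated category with an explicit category of finitely presented left exact functors on $\U$.
These results extend Ogawa's theorem on cotorsion pairs in triangulated categories.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\C$ be an extriangulated category in the sense of Nakaoka and Palu \cite{NP}.
The \emph{defect} of a conflation $X\to Y\to Z$ is the cokernel of $\C(-,Y)\to\C(-,Z)$.
Suppose that $\C$ has weak kernels, so that the category $\mod\C$ of finitely presented functors is abelian.
Ogawa \cite{Oga19} proved that the defects form a Serre subcategory $\dfct\C$.
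He also showed that, if the quotient functor has a right adjoint, then there is a localization sequence
\[
\xymatrix@C=1.2cm{
\dfct\C\ar[r]&\mod\C\ar[r]\ar@/^1.2pc/[l]&\lex\C\ar@/^1.2pc/[l]}
\]
whose last term consists of the left exact functors in $\mod\C$.
When this happens we say that \emph{Auslander's formula holds for $\C$}, the abelian case being a theorem of Auslander \cite{Aus}.
Ogawa established the formula for cotorsion classes in triangulated categories, and recorded an example of Enomoto for which it fails.
Later work removed the weak kernels from the theory of defects \cite{Eno} and gave a variant of the formula for exact categories in which $\mod\C$ is replaced by a smaller category \cite{HKR}.

Our first result decides when the formula holds.
For a functor $F$, let $\st F$ be the subfunctor of elements which are annihilated by some deflation, and call $F$ \emph{torsion-free} if $\st F=0$.

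\begin{mainthm}[Theorem \ref{thm:criterion}]\label{thm:A}
Auslander's formula holds for an extriangulated category $\C$ with weak kernels if and only if both of the following conditions are satisfied.
\begin{itemize}
\item[(A1)] The functor $\st\,\C(-,X)$ is finitely generated for every $X\in\C$.
\item[(A2)] If $f\colon P_1\to P_0$ has a weak kernel $k\colon P_2\to P_1$ and $\Cok\C(-,f)$ is torsion-free, then the homology of $\E(-,P_2)\to\E(-,P_1)\to\E(-,P_0)$ is finitely presented.
\end{itemize}
\end{mainthm}

Exact categories satisfy (A1), and categories with enough injectives satisfy (A2).
Neither condition implies the other.
In particular the formula holds for every exact category with weak kernels and enough injectives.
Having enough projectives instead is not sufficient, contrary to \cite[Prop.~2.17]{Oga19}; see Example \ref{ex:A2}.

Our second result concerns hearts.
A cotorsion pair $(\U,\V)$ has an abelian heart and a cohomological functor into it.
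These were constructed for triangulated categories by Nakaoka and Abe--Nakaoka \cite{Nak,AN}, and for extriangulated categories by Liu--Nakaoka \cite{LN}.
Ogawa's theorem \cite[Thm.~B]{Oga19} identifies the heart with $\lex\U$ when the ambient category is triangulated.
In the extriangulated case, the description by functors in \cite[Thm.~4.10, Prop.~4.15]{LN} requires enough projectives both in the ambient category and in the heart.
We remove the restriction on the ambient category, and we also dispense with the class $\V$.

Let $\U$ be an extension-closed subcategory of an extriangulated category $\B$.
Write $\dfct_\B\U$ for the category of functors $\Cok\U(-,f)$, where $f$ is a morphism of $\U$ which is a deflation of $\B$, and $\lex_\B\U$ for the subcategory of left exact ones.
If $\B$ is triangulated, these are $\mod\U$ and $\lex\U$.
Let $\HH X$ be the left exact functor associated with $\E(-,X)|_\U$, and let $\Sig$ be the class of morphisms inverted by $\HH$.
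We call $\U$ a \emph{precotorsion class} if every $X\in\B$ has a right $\U$-approximation which is a deflation, and every $\E(-,X)|_\U$ is finitely generated.
Cotorsion classes have these properties.

\begin{mainthm}[Theorems \ref{thm:localization}, \ref{thm:precotorsion} and \ref{thm:heart}]\label{thm:B}
Let $\U$ be any extension-closed subcategory of any extriangulated category $\B$, and put $\B_\U:=\{X\in\B\mid\HH X\in\lex_\B\U\}$.
\begin{itemize}
\item[(1)] The functor $\HH$ induces an equivalence $\B_\U[\Sig^{-1}]\simeq\lex_\B\U$.
\item[(2)] If $\U$ is a precotorsion class, then $\B_\U=\B$ and there is a localization sequence of abelian categories $\dfct\U\to\dfct_\B\U\to\lex_\B\U$.
\item[(3)] If $(\U,\V)$ is a cotorsion pair, then its heart is equivalent to $\lex_\B\U$, and its cohomological functor corresponds to $\HH$.
\end{itemize}
\end{mainthm}

In the setting of Ogawa's theorem, the two results combine to give the following.

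\begin{mainthm}[Corollary \ref{cor:triangulated}]\label{thm:C}
Let $\U$ be an extension-closed subcategory of a triangulated category $\T$.
\begin{itemize}
\item[(1)] If $\U$ is contravariantly finite, then Auslander's formula holds for $\U$, and $\HH$ induces an equivalence $\T[\Sig^{-1}]\simeq\lex\U$.
\item[(2)] Suppose only that $\U$ has weak kernels. Then $\HH$ induces an equivalence $\T[\Sig^{-1}]\simeq\lex\U$ if and only if $\U$ satisfies {\rm(A1)} and {\rm(A2)} and every $X\in\T$ lies in a triangle $X\to N\to U\to X[1]$ with $U\in\U$ and $\HH N=0$.
\end{itemize}
\end{mainthm}

If $\T$ is Hom-finite and Krull--Schmidt and $\U$ is closed under summands, Wakamatsu's lemma \cite[Lem.~2.1]{Jor} reduces (1) to the case of a cotorsion pair.
There is no such reduction in general.
Example \ref{ex:almost} gives a subcategory as in (1) which is not a cotorsion class in any extriangulated category.

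Describing an abelian category as a localization of a triangulated one is an established idea.
It appears for rigid subcategories in \cite{BM,Bel}, and for hearts and other quotients by extension-closed subcategories in \cite{Oga22}.
Hearts in extriangulated categories and hearts of $n$-cotorsion pairs are treated from this viewpoint in \cite{MO} and \cite{MNO}.
Our contribution is to identify the localization with a category of finitely presented left exact functors, and to prove Auslander's formula without an orthogonal class.
The main tool is Proposition \ref{prop:formula}, which computes the associated left exact functor from the bifunctor $\E$.

Section \ref{sec:prelim} collects the facts we need on Serre quotients, extriangulated categories and left exact functors.
Theorem \ref{thm:A} is proved in Section \ref{sec:formula}.
Section \ref{sec:relative} contains the first two parts of Theorem \ref{thm:B} and the proof of Theorem \ref{thm:C}.
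Cotorsion pairs are treated in Section \ref{sec:heart}.

\subsection*{Notation and convention}
Extriangulated categories are assumed skeletally small, after enlarging the universe if necessary.
Subcategories are full, additive and closed under isomorphisms, but need not be closed under summands.
We write $\C/[\W]$ for an ideal quotient and $\C[\Sig^{-1}]$ for a Gabriel--Zisman localization \cite{GZ}.

A \emph{$\C$-module} is a contravariant additive functor from $\C$ to abelian groups, and $\Mod\C$ is the category of these.
For a module $F$, an element $x\in F(X)$ and a morphism $f\colon X'\to X$, we put $f^*x:=F(f)(x)$.
Since $\C$ is additive, a finitely generated module is generated by one element.
A module is \emph{coherent} if it is finitely generated and all its finitely generated submodules are finitely presented.
The category $\coh\C$ of coherent modules is closed under kernels, cokernels and extensions in $\Mod\C$ \cite[Prop.~1.5]{Her}.
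It equals $\mod\C$ when $\C$ has weak kernels \cite{Fre}.
Statement numbers in \cite{Oga19} refer to the version of November 2019.

\section{Preliminaries}\label{sec:prelim}
\subsection{The Serre quotient}
Let $\S$ be a Serre subcategory of an abelian category $\A$.
Denote by $\S^\perp$ the subcategory of objects $G$ with $\Hom(S,G)=0=\Ext^1(S,G)$ for all $S\in\S$.

\begin{proposition}[{\cite[Ch.~III]{Gab}, \cite[Prop.~2.2]{GL}}]\label{prop:serre}
The quotient functor $Q\colon\A\to\A/\S$ has a right adjoint if and only if every $F\in\A$ admits a morphism $F\to G$ with $G\in\S^\perp$ whose kernel and cokernel lie in $\S$.
In this case $Q$ restricts to an equivalence $\S^\perp\simeq\A/\S$, and $F\mapsto G$ is an exact left adjoint of the inclusion $\S^\perp\to\A$, with kernel $\S$.
The right adjoint exists whenever $\A$ is a Grothendieck category and $\S$ is closed under coproducts.
\end{proposition}

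In this situation we call $\S\to\A\to\S^\perp$ a \emph{localization sequence}.

\subsection{Extriangulated categories}
We refer to \cite{NP} for the axioms.
An extension-closed subcategory of an extriangulated category inherits an extriangulated structure, whose conflations are those with all three terms in the subcategory.
In a triangulated category, $\E(Z,X)=\Hom(Z,X[1])$ and every morphism is a deflation.
The following facts will be used throughout; see \cite[Sections 2 and 3]{NP} and \cite[Prop.~1.20]{LN}.

\begin{lemma}\label{lem:extri}
Let $X\xto{i}Y\xto{p}Z$ be a conflation realizing $\delta\in\E(Z,X)$.
\begin{itemize}
\item[(1)] There are exact sequences
\begin{gather*}
\C(-,X)\to\C(-,Y)\to\C(-,Z)\to\E(-,X)\to\E(-,Y)\to\E(-,Z),\\
\C(Z,-)\to\C(Y,-)\to\C(X,-)\to\E(Z,-)\to\E(Y,-)\to\E(X,-),
\end{gather*}
with connecting maps $z\mapsto z^*\delta$ and $x\mapsto x_*\delta$.
\item[(2)] Let $X'\xto{i'}Y'\xto{p'}Z'$ realize $\delta'$. If $x\colon X\to X'$ and $z\colon Z\to Z'$ satisfy $x_*\delta=z^*\delta'$, then some $y\colon Y\to Y'$ satisfies $yi=i'x$ and $p'y=zp$.
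\item[(3)] Deflations are closed under composition, and $(g,p)\colon Z'\oplus Y\to Z$ is a deflation for every morphism $g\colon Z'\to Z$.
\end{itemize}
\end{lemma}

\subsection{Left exact functors}
Let $\C$ be extriangulated and $F\in\Mod\C$.
We write $\st F(Z)$ for the set of $x\in F(Z)$ such that $p^*x=0$ for some deflation $p\colon Y\to Z$.
The module $F$ is \emph{effaceable} if $\st F=F$, and \emph{left exact} if $0\to F(Z)\to F(Y)\to F(X)$ is exact for every conflation $X\to Y\to Z$.
These modules form the subcategories $\Eff\C$ and $\Lex\C$, and $\lex\C:=\Lex\C\cap\mod\C$.

The next lemma is standard for exact categories \cite[App.~A]{Kel}, and is essentially in \cite{Oga19,Eno}.
We include the argument to make clear that it needs no weak kernels.

\begin{lemma}\label{lem:eff}
\begin{itemize}
\item[(1)] The subset $\st F$ is a submodule and $F/\st F$ is torsion-free. The category $\Eff\C$ is a Serre subcategory of $\Mod\C$ closed under coproducts.
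\item[(2)] The module $\E(-,X)$ is effaceable. Its finitely generated submodules are coherent, and they are the defects of conflations starting at $X$.
\item[(3)] We have $(\Eff\C)^\perp=\Lex\C$. A module $G$ is left exact if and only if $\Hom(D,G)=0=\Ext^1(D,G)$ for every defect $D$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $p^*x=0$, where $p$ is the deflation of an extension $\delta\in\E(Z,X)$, and let $z\colon Z'\to Z$.
If $p'$ is the deflation of $z^*\delta$, then $zp'$ factors through $p$ by Lemma \ref{lem:extri}(2), so $p'^*z^*x=0$.
Thus $\st F$ is stable under pullback.
For $x'\in\st F(Z)$ we can therefore find a deflation $q$ with $q^*p^*x'=0$, and $pq$ annihilates $x-x'$.
Composing deflations in the same way shows that $F/\st F$ is torsion-free and that $\Eff\C$ is closed under extensions.
The other closure properties are immediate.

(2) An extension $\delta$ is annihilated by its own deflation, and it generates a copy of its defect by Lemma \ref{lem:extri}(1).
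So every finitely generated submodule is a defect, and in particular finitely presented.

(3) For a conflation $X\to Y\to Z$ with defect $D$, the sequence $\C(-,X)\to\C(-,Y)\to\C(-,Z)\to D\to0$ begins a projective resolution.
This gives the second assertion and the inclusion $(\Eff\C)^\perp\subseteq\Lex\C$.
Conversely, let $F$ be left exact.
It is torsion-free, so Proposition \ref{prop:serre} embeds it in some $G\in(\Eff\C)^\perp$ with $G/F$ effaceable.
Given $x\in G(Z)$, choose a conflation $X\xto{i}Y\xto{p}Z$ with $p^*x\in F(Y)$.
Since $i^*p^*x=0$, we have $p^*x=p^*x'$ for some $x'\in F(Z)$, and $x=x'$ because $G$ is torsion-free.
Hence $F=G$.
\end{proof}

We obtain an exact functor $\sa\colon\Mod\C\to\Lex\C$, left adjoint to the inclusion, with kernel $\Eff\C$.
The unit $F\to\sa F$ has kernel $\st F$ and effaceable cokernel.
A deflation $Y\to Z$ induces an epimorphism $\sa\,\C(-,Y)\to\sa\,\C(-,Z)$ in $\Lex\C$.
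By \cite[Prop.~2.5]{Oga19} and \cite[Section 2.2]{Eno}, the category of defects is
\[
\dfct\C=\coh\C\cap\Eff\C.
\]

\begin{lemma}\label{lem:adjoint}
Let $\A$ be a Serre subcategory of $\coh\C$ containing $\dfct\C$.
The functor $\A\to\A/\dfct\C$ has a right adjoint if and only if $\sa F\in\A$ for all $F\in\A$.
In this case there is a localization sequence $\dfct\C\to\A\xto{\sa}\A\cap\Lex\C$.
\end{lemma}
\begin{proof}
As $\A$ is closed under extensions in $\Mod\C$, Lemma \ref{lem:eff}(3) shows that $(\dfct\C)^\perp$, formed in $\A$, equals $\A\cap\Lex\C$.
A morphism $F\to G$ as in Proposition \ref{prop:serre} then gives $\sa F\cong\sa G=G\in\A$.
Conversely, if $\sa F\in\A$, then the kernel and cokernel of $F\to\sa F$ are coherent and effaceable, so they are defects.
\end{proof}

\section{Auslander's formula over extriangulated categories}\label{sec:formula}
\subsection{The criterion}
Throughout this section $\C$ is an extriangulated category.
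For morphisms $P_2\xto{k}P_1\xto{f}P_0$ with $fk=0$, put
\[
L(k,f):=\Ker\E(-,f)\big/\Im\E(-,k).
\]

\begin{theorem}\label{thm:criterion}
Assume that $\C$ has weak kernels.
Auslander's formula holds for $\C$ if and only if both of the following conditions are satisfied.
\begin{itemize}
\item[(A1)] The module $\st\,\C(-,X)$ is finitely generated for every $X\in\C$.
\item[(A2)] The module $L(k,f)$ is finitely presented whenever $k$ is a weak kernel of $f$ and $\Cok\C(-,f)$ is torsion-free.
\end{itemize}
\end{theorem}

The proof rests on the following computation, in which $\C$ need not have weak kernels.

\begin{proposition}\label{prop:formula}
Let $F$ be a torsion-free module with an exact sequence
\[
\C(-,P_2)\xto{k\circ-}\C(-,P_1)\xto{f\circ-}\C(-,P_0)\xto{\pi}F\to0.
\]
Then there is an exact sequence $0\to F\to\sa F\to L(k,f)\to0$ in $\Mod\C$.
\end{proposition}
\begin{proof}
We regard $F$ as a submodule of $\sa F$ and construct a morphism $\theta\colon\Ker\E(-,f)\to\sa F/F$.
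Consider a commutative diagram
\begin{equation}\label{eq:datum}
\vcenter{\xymatrix@R=18pt{
X\ar[r]^j\ar[d]_u&Y\ar[r]^q\ar[d]^v&Z\\
P_1\ar[r]^f&P_0&}}
\end{equation}
whose first row realizes an extension $\varepsilon$.
It determines two elements.
The first is $\delta:=u_*\varepsilon\in\E(Z,P_1)$, which satisfies $f_*\delta=v_*j_*\varepsilon=0$.
The second is the unique $x\in\sa F(Z)$ with $q^*x=\pi(v)$, which exists because $j^*\pi(v)=\pi(fu)=0$ and $\sa F$ is left exact.

Every $\delta\in\Ker\E(Z,f)$ arises from such a diagram.
Indeed, realize $\delta$ by $P_1\xto{i}M\xto{p}Z$.
Since $f_*\delta=0$, there is $g\colon M\to P_0$ with $gi=f$.
Let $x_\delta\in\sa F(Z)$ be the element with $p^*x_\delta=\pi(g)$.

Now let \eqref{eq:datum} be any diagram with $u_*\varepsilon=\delta$.
Lemma \ref{lem:extri}(2) gives $m\colon Y\to M$ with $mj=iu$ and $pm=q$.
Then $(gm-v)j=0$, so $gm-v=wq$ for some $w\colon Z\to P_0$.
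It follows that $q^*(x_\delta-x)=q^*\pi(w)$, and hence $x_\delta-x=\pi(w)\in F(Z)$.
Thus $\theta(\delta):=x+F(Z)$ is well defined and can be computed from any diagram \eqref{eq:datum} giving $\delta$.

To check naturality, let $z\colon Z'\to Z$ and realize $z^*\delta$ by $P_1\xto{i'}M'\xto{p'}Z'$.
Choose $m'\colon M'\to M$ with $m'i'=i$ and $pm'=zp'$.
Then $gm'i'=f$ and $p'^*z^*x_\delta=\pi(gm')$, so $\theta(z^*\delta)=z^*\theta(\delta)$.
Additivity follows from naturality.
Indeed, in any module $G$, the sum of two elements of $G(Z)$ is the pullback along the diagonal of the unique element of $G(Z\oplus Z)$ which restricts to them.

The morphism $\theta$ is surjective.
Given $x\in\sa F(Z)$, choose a conflation $X\xto{j}Y\xto{q}Z$ with $q^*x\in F(Y)$, say $q^*x=\pi(v)$.
Then $\pi(vj)=0$, so $vj=fu$ for some $u$, and we have a diagram \eqref{eq:datum} giving $x$.

It remains to find the kernel.
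If $\delta=k_*\varepsilon$, we may take $u=k$ and $v=0$ in \eqref{eq:datum}, so $\theta(\delta)=0$.
Conversely, suppose that $x_\delta=\pi(w)$ for some $w\colon Z\to P_0$.
Then $\pi(g-wp)=0$, so $g-wp=fr$ for some $r\colon M\to P_1$.
Composing with $i$ gives $f=fri$, whence $1-ri=ks$ for some $s\colon P_1\to P_2$.
Since $i_*\delta=0$, we obtain $\delta=k_*s_*\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Lemma \ref{lem:adjoint}, the formula holds exactly when $\sa$ preserves $\mod\C$.
If it does, then the kernel and cokernel of $F\to\sa F$ are finitely presented for all $F\in\mod\C$.
This gives (A1), and it gives (A2) by Proposition \ref{prop:formula}.

Conversely, assume (A1) and (A2).
By Proposition \ref{prop:formula}, $\sa G$ is finitely presented for every torsion-free $G\in\mod\C$.
Let $F=\Cok\C(-,f)$ for an arbitrary morphism $f\colon P_1\to P_0$.
Put $P:=\C(-,P_0)/\st\,\C(-,P_0)$, and let $I\subseteq P$ be the image of $\C(-,P_1)$.
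Both modules are torsion-free, and they are finitely presented by (A1).
Hence $\sa I\subseteq\sa P$ are finitely presented, and so is their quotient $G$ in $\Mod\C$.
For any effaceable $S$, the exact sequence
\[
0=\Hom(S,\sa P)\to\Hom(S,G)\to\Ext^1(S,\sa I)=0
\]
shows that $G$ is torsion-free.
Therefore $\sa G$ is finitely presented.
Finally, the exactness of $\sa$ gives $\sa F\cong\sa(P/I)\cong\sa G$.
\end{proof}

\subsection{The case of enough injectives}
Recall that $\C$ \emph{has enough injectives} if every $X$ admits a conflation $X\to I\to X'$ with $\E(-,I)=0$.
Then $\E(-,X)$ is a quotient of $\C(-,X')$, so it is finitely generated.

\begin{corollary}\label{cor:injectives}
Assume that $\C$ has weak kernels and that every $\E(-,X)$ is finitely generated.
Then Auslander's formula holds if and only if {\rm(A1)} does.
In particular, it holds for every exact category with weak kernels and enough injectives.
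\end{corollary}
\begin{proof}
The modules $\E(-,X)$ are coherent by Lemma \ref{lem:eff}(2), which implies (A2).
In an exact category deflations are epimorphisms, so representable modules are torsion-free.
\end{proof}

The criterion also covers abelian categories without injectives.
If $\C$ is abelian and $\Cok\C(-,f)$ is torsion-free, then $P_1\to\Im f$ splits, and $L(k,f)$ is the defect of $\Im f\to P_0\to\Cok f$.
The next two examples show that neither (A1) nor (A2) can be omitted.

\begin{example}\label{ex:A1}
Let $\Lambda$ be the path algebra, over a field $K$, of a quiver with two vertices and infinitely many parallel arrows.
Label its indecomposable projectives so that $\Hom(P_1,P_2)$ is infinite-dimensional and $\Hom(P_2,P_1)=0$.
Consider
\[
\C:=\add(P_1[-1]\oplus P_1\oplus P_2)\subseteq\mathsf{K}^b(\proj\Lambda).
\]
The only nonzero extension group between these three objects is $\E(P_1,P_1[-1])=K$, realized by $P_1[-1]\to0\to P_1$.
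Hence $\C$ is extension-closed and has enough injectives.
As an additive category it is $\proj K\times\proj\Lambda$, which has kernels since $\Lambda$ is hereditary.
So (A2) holds.
However, $\st\,\C(-,P_2)$ vanishes at $P_1[-1]$ and at $P_2$, while its value at $P_1$ is the whole of $\Hom(P_1,P_2)$.
It is not finitely generated, so (A1) fails.
\end{example}

\begin{example}\label{ex:A2}
Let $R=K[\![x,y]\!]$ with maximal ideal $\m$, and let $\C\subseteq\mod R$ consist of the submodules of free modules of finite rank.
This is an exact category with kernels and enough projectives.
The module $G:=\Hom_R(-,K)|_\C$ is left exact and contains the finitely presented module $F:=\C(-,R)/\C(-,\m)$.
The quotient $G/F$ is effaceable, as one sees by pulling back to a free cover.
Thus $G=\sa F$.

Suppose that $G$ were generated by $\varphi\colon X\to K$, where $X\subseteq R^d$.
By the Artin--Rees lemma, $\m^nR^d\cap X\subseteq\m X$ for some $n$.
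Since $R$ has depth two, every morphism $\m^n\to X$ is multiplication by an element of $R^d$.
Its image therefore lies in $\m X\subseteq\Ker\varphi$.
This contradicts $\Hom_R(\m^n,K)\neq0$.
So Auslander's formula fails for $\C$, although (A1) holds.

It follows that \cite[Prop.~2.17]{Oga19} needs a further hypothesis.
The contravariant finiteness of $\C$ in $\mod R$, which is used in its proof, fails here.
\end{example}

\section{Defects relative to an ambient category}\label{sec:relative}
In this section $\B$ is an extriangulated category and $\U$ is an extension-closed subcategory.
The symbols $\st$ and $\sa$ and the word ``effaceable'' refer to the extriangulated category $\U$.
A deflation \emph{of $\U$} belongs to a conflation with all terms in $\U$, whereas a deflation \emph{of $\B$} between objects of $\U$ need not.
For $X\in\B$ we put
\[
h_X:=\B(-,X)|_\U,\qquad e_X:=\E(-,X)|_\U,\qquad\HH X:=\sa e_X.
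\]
Lemma \ref{lem:eff}(2) gives $\HH U=0$ for $U\in\U$.
A conflation $X\to Y\to Z$ of $\B$ induces an exact sequence
\begin{equation}\label{eq:long}
\sa h_Y\to\sa h_Z\to\HH X\to\HH Y\to\HH Z
\end{equation}
in the abelian category $\Lex\U$.

\subsection{Left exact functors as a localization}
\begin{definition}
Let $\dfct_\B\U$ consist of the $\U$-modules isomorphic to $\Cok(h_{U_1}\to h_{U_0})$ for some conflation $K\to U_1\to U_0$ of $\B$ with $U_0,U_1\in\U$.
We put
\[
\lex_\B\U:=\dfct_\B\U\cap\Lex\U,\qquad\B_\U:=\{X\in\B\mid\HH X\in\lex_\B\U\},
\]
and denote by $\Sig$ the class of morphisms $s$ in $\B_\U$ for which $\HH s$ is invertible.
\end{definition}

For $F\in\dfct_\B\U$ presented by $K\to U_1\to U_0$, Lemma \ref{lem:extri}(1) gives
\begin{equation}\label{eq:embedding}
0\to F\to e_K\to e_{U_1}\quad\text{exact},\qquad\text{and hence}\qquad\sa F\cong\HH K.
\end{equation}

\begin{theorem}\label{thm:localization}
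The functor $\HH$ induces an equivalence $\B_\U[\Sig^{-1}]\simeq\lex_\B\U$.
\end{theorem}

For $U\in\U$ and $\delta\in\E(U,X)$, let $[\delta]$ be the image of $\delta$ in $(\HH X)(U)$.
We call $\delta$ \emph{generic} if the corresponding morphism $\sa h_U\to\HH X$ is an epimorphism in $\Lex\U$.
The pullback of a generic extension along a deflation of $\U$ is again generic.

\begin{lemma}\label{lem:fractions}
Let $X\in\B_\U$ and $Y\in\B$.
\begin{itemize}
\item[(1)] There is a generic $\delta\in\E(U,X)$. If $X\to N\to U$ realizes a generic extension, then $\HH N=0$.
\item[(2)] Any $f\colon X\to Y$ with $\HH f=0$ factors through an object $N$ with $\HH N=0$.
\item[(3)] Any $\varphi\colon\HH X\to\HH Y$ equals $(\HH s)^{-1}\HH f$ for some $f\colon X\to Y'$ and $s\colon Y\to Y'$ with $\HH s$ invertible.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The module $\HH X$ is generated by one element.
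After pullback along a deflation of $\U$, this element has the form $[\delta]$, and $\delta$ is generic.
The second assertion follows from the exact sequence $\sa h_U\to\HH X\to\HH N\to\HH U=0$.

(2) For generic $\delta$ we have $[f_*\delta]=0$.
After pulling $\delta$ back along a deflation of $\U$, we may assume that $f_*\delta=0$.
Then $f$ factors through the inflation $X\to N$ of $\delta$.

(3) In the same way, we may choose a generic $\delta\in\E(U,X)$ such that $\varphi([\delta])=[\eta]$ for some $\eta\in\E(U,Y)$.
Realize $\delta$ by $X\to N\xto{q}U$, and realize $q^*\eta$ by $Y\xto{s}Y'\to N$.
The connecting morphism $h_N\to e_Y\to\HH Y$ sends $u$ to
\[
[u^*q^*\eta]=\varphi([u^*q^*\delta])=0.
\]
Since $\HH N=0$, the sequence \eqref{eq:long} shows that $\HH s$ is invertible.
Moreover $q^*s_*\eta=s_*q^*\eta=0$, so $s_*\eta=f_*\delta$ for some $f\colon X\to Y'$.
The morphisms $\HH s\circ\varphi$ and $\HH f$ agree on $[\delta]$, and therefore coincide.
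\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:localization}]
Let $\lambda\colon\B_\U\to\B_\U[\Sig^{-1}]$ be the localization functor, and let $\Phi$ be the functor with $\Phi\lambda=\HH$.
It is dense by \eqref{eq:embedding}.
It is full by Lemma \ref{lem:fractions}(3), since $\HH Y'\cong\HH Y$ implies $Y'\in\B_\U$ whenever $Y\in\B_\U$.

To prove faithfulness, we first show for $f,g\colon X\to Y$ in $\B_\U$ that
\begin{equation}\label{eq:equal}
\HH f=\HH g\quad\Longrightarrow\quad\lambda f=\lambda g.
\end{equation}
By Lemma \ref{lem:fractions}(2), $f-g=bc$ with $c\colon X\to N$, $b\colon N\to Y$ and $\HH N=0$.
The projection $X\oplus N\to X$ lies in $\Sig$, so $\lambda$ identifies its two sections $\binom{1}{c}$ and $\binom{1}{0}$.
Composing these with $(g,b)$ gives $f$ and $g$.
This proves \eqref{eq:equal}.

Next let $t\colon X'\to X$ lie in $\Sig$, and let $f\colon X'\to Y$ be in $\B_\U$.
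Lemma \ref{lem:fractions}(3) gives $s\in\Sig$ and $g$ with $\HH(sf)=\HH(gt)$.
By \eqref{eq:equal}, $\lambda f\circ(\lambda t)^{-1}=(\lambda s)^{-1}\circ\lambda g$.
Hence every morphism of $\B_\U[\Sig^{-1}]$ has the form $(\lambda s)^{-1}\circ\lambda f$.

Finally, suppose that parallel morphisms $\gamma_i=(\lambda s_i)^{-1}\circ\lambda f_i$, $i=1,2$, have the same image under $\Phi$.
Write $\lambda s_2\circ(\lambda s_1)^{-1}=(\lambda t)^{-1}\circ\lambda g$ with $t\in\Sig$.
Then $\lambda(ts_2)\gamma_1=\lambda(gf_1)$ and $\lambda(ts_2)\gamma_2=\lambda(tf_2)$.
These are equal by \eqref{eq:equal}, so $\gamma_1=\gamma_2$.
\end{proof}

We next determine when the whole of $\B$ is involved.

\begin{proposition}\label{prop:whole}
Assume that every object of $\B$ is the target of a deflation from an object of $\U$.
Then $\B_\U=\B$ if and only if both of the following hold.
\begin{itemize}
\item[(i)] Every $X\in\B$ admits conflations $N\to U\to X$ and $X\to N'\to U'$ with $U,U'\in\U$ and $\HH N=0=\HH N'$.
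\item[(ii)] The functor $\sa$ preserves $\dfct_\B\U$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose that $\B_\U=\B$.
Then (ii) follows from \eqref{eq:embedding}, and the second conflation in (i) is given by Lemma \ref{lem:fractions}(1).
For the first, take a conflation $K\to U_0\xto{u}X$ with $U_0\in\U$ and a generic $\delta\in\E(U_1,K)$.
The cokernel of $h_X\to e_K$ embeds in $e_{U_0}$, so it is effaceable.
We may therefore assume that $\delta$ is the image of some $g\colon U_1\to X$.
Put $U:=U_0\oplus U_1$ and complete the deflation $(u,g)$ to a conflation $N\to U\to X$.
The exactness of $\sa h_{U_0}\to\sa h_X\to\HH K$ shows that $\sa h_U\to\sa h_X$ is an epimorphism.
Hence $\HH N=0$ by \eqref{eq:long}.

Conversely, assume (i) and (ii).
Given $X$, choose $X\to N'\to U'$ and then $N\to U\to N'$ as in (i).
By \eqref{eq:long}, $\sa h_U\to\sa h_{N'}$ is an epimorphism and $\HH X$ is the cokernel of $\sa h_{N'}\to\sa h_{U'}$.
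Thus $\HH X\cong\sa F$ for $F=\Cok(h_U\to h_{U'})$.
The composite $U\to U'$ is a deflation of $\B$, so $F\in\dfct_\B\U$, and (ii) applies.
\end{proof}

\subsection{Precotorsion classes}
The following conditions are easier to check than those of Proposition \ref{prop:whole}.

\begin{definition}
The extension-closed subcategory $\U$ is a \emph{precotorsion class} if, for every $X\in\B$,
\begin{itemize}
\item[(P1)] there is a right $\U$-approximation $U_X\to X$ which is a deflation of $\B$;
\item[(P2)] the module $e_X$ is finitely generated.
\end{itemize}
\end{definition}

If $\B$ is triangulated, then $e_X=h_{X[1]}$, so these conditions just say that $\U$ is contravariantly finite.
If $\B$ has enough projectives and enough injectives, they hold for every contravariantly finite extension-closed subcategory containing the projectives.

\begin{theorem}\label{thm:precotorsion}
Let $\U$ be a precotorsion class in $\B$.
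Then there is a localization sequence of abelian categories
\[
\xymatrix@C=1.2cm{
\dfct\U\ar[r]&\dfct_\B\U\ar[r]^-{\sa}\ar@/^1.2pc/[l]&\lex_\B\U.\ar@/^1.2pc/[l]}
\]
Moreover $\B_\U=\B$, and $\HH\colon\B\to\lex_\B\U$ is half-exact and induces an equivalence $\B[\Sig^{-1}]\simeq\lex_\B\U$.
\end{theorem}

Note that $\U$ is not assumed to have weak kernels.
We need two lemmas, in both of which $\U$ is a precotorsion class.

\begin{lemma}\label{lem:relative}
The objects of $\dfct_\B\U$ are, up to isomorphism, the finitely generated submodules of the modules $e_X$.
They form a Serre subcategory of $\coh\U$ which contains $\dfct\U$ and every $e_X$.
\end{lemma}
\begin{proof}
One inclusion is \eqref{eq:embedding}.
For the other, let $F\subseteq e_X$ be generated by $\eta\in\E(U_0,X)$, and realize $\eta$ by $X\to Y\to U_0$.
Choose $U_Y\to Y$ as in (P1).
Then $F\cong\Cok(h_Y\to h_{U_0})=\Cok(h_{U_Y}\to h_{U_0})$, and $U_Y\to U_0$ is a deflation of $\B$.
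So $F\in\dfct_\B\U$.
It follows that $\dfct_\B\U$ consists of coherent modules and is closed under finitely generated submodules.
It contains $e_X$ by (P2), and $\dfct\U$ by definition.

We claim that a finitely presented module $F$ belongs to $\dfct_\B\U$ if and only if each of its elements is annihilated by a morphism of $\U$ which is a deflation of $\B$.
Necessity follows from the construction above, since $U_Y\to U_0$ annihilates $\eta$.
For sufficiency, choose $g\colon U_1\to U_0$ presenting $F$, and a deflation $p\colon U_1'\to U_0$ of $\B$, with $U_1'\in\U$, which annihilates the corresponding generator.
Then $(g,p)$ also presents $F$, and it is a deflation by Lemma \ref{lem:extri}(3).
The condition in the claim passes to quotients, and it passes to extensions because deflations compose.
\end{proof}

The second lemma replaces Wakamatsu's lemma.
Its proof is the part of the usual argument which does not require a minimal approximation.

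\begin{lemma}\label{lem:torsion}
If $u\colon U_X\to X$ is a right $\U$-approximation, then $\st e_X$ is the image of $u_*\colon e_{U_X}\to e_X$.
In particular, $\st e_X$ is finitely generated.
\end{lemma}
\begin{proof}
The image is effaceable because $e_{U_X}$ is.
Conversely, let $\eta\in\E(U,X)$ satisfy $p^*\eta=0$, where $U''\to U'\xto{p}U$ is a conflation of $\U$ realizing $\varepsilon$.
By Lemma \ref{lem:extri}(1), $\eta=g_*\varepsilon$ for some $g\colon U''\to X$.
Since $g$ factors through $u$, the element $\eta$ lies in the image of $u_*$.
The last assertion follows from (P2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precotorsion}]
We show that $\sa F\in\dfct_\B\U$ for every $F\in\dfct_\B\U$.
Embed $F$ in some $e_X$.
By Lemmas \ref{lem:relative} and \ref{lem:torsion}, $\st F=F\cap\st e_X$ is an intersection of coherent submodules of a coherent module.
It is therefore coherent, and $F/\st F\in\dfct_\B\U$.
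Since $\sa F\cong\sa(F/\st F)$, we may assume that $F$ is torsion-free.

Let $K\to U_1\xto{f}U_0$ be a conflation presenting $F$, and let $U_2\to K$ be a right $\U$-approximation.
The composite $k\colon U_2\to U_1$ is a weak kernel of $f$ in $\U$.
By Proposition \ref{prop:formula}, $\sa F/F$ is the homology of
\[
e_{U_2}\to e_{U_1}\to e_{U_0}.
\]
These three modules are coherent, so $\sa F/F$ is coherent.
It is also effaceable, and hence a defect.
Thus $\sa F$ is an extension of two objects of $\dfct_\B\U$, and it belongs to $\dfct_\B\U$.

Lemma \ref{lem:adjoint} now gives the localization sequence.
The half-exact functor $X\mapsto e_X$ takes values in $\dfct_\B\U$, and $\HH$ is its composite with the exact functor $\sa\colon\dfct_\B\U\to\lex_\B\U$.
So $\HH$ is half-exact and $\B_\U=\B$.
Theorem \ref{thm:localization} gives the equivalence.
\end{proof}

\begin{corollary}\label{cor:triangulated}
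Theorem \ref{thm:C} holds.
\end{corollary}
\begin{proof}
Every morphism of $\T$ is a deflation, so $\dfct_\T\U=\mod\U$ and $\lex_\T\U=\lex\U$.
A contravariantly finite $\U$ has weak kernels and is a precotorsion class.
Hence part (1) is a case of Theorem \ref{thm:precotorsion}.

For part (2), Theorem \ref{thm:localization} shows that $\HH$ induces the stated equivalence exactly when $\T_\U=\T$.
Proposition \ref{prop:whole} applies because $0\to X$ is a deflation.
In its condition (i), the first conflation for $X$ is a rotation of the second conflation for $X[-1]$.
Its condition (ii) is equivalent to (A1) and (A2), by Lemma \ref{lem:adjoint} and Theorem \ref{thm:criterion}.
\end{proof}

A cotorsion class always has enough injectives; see the beginning of Section \ref{sec:heart}.
The following example, adapted from Roos's abelian category without projectives \cite{Roo}, shows that a precotorsion class need not.

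\begin{example}\label{ex:almost}
Let $R$ be a valuation domain whose maximal ideal $\m$ is not principal.
Then $\m$ is flat and $\m^2=\m$.
Let $\T_0\subseteq\mathsf{D}(R)$ be the triangulated subcategory of complexes $X$ for which $\m\otimes_RX\to X$ is invertible.
Let $\F\subseteq\T_0$ consist of the flat modules $M$ with $\m M=M$.
It is closed under extensions and summands, and it contains $\m\neq0$.

The subcategory $\F$ is covariantly finite in $\T_0$.
Represent $X\in\T_0$ by a K-projective complex $P$, and put $C:=\Cok(P^{-1}\to P^0)$.
Every morphism from $X$ to a module factors through $X\to C$.
After tensoring with $\m$, we see that every morphism from $X$ to an object of $\F$ factors through $X\cong\m\otimes_RX\to\m\otimes_RC$.
It then factors through the quotient of $\m\otimes_RC$ by its $R$-torsion submodule, and this quotient belongs to $\F$.

On the other hand, let $M$ be projective in the exact category $\F$.
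Take an exact sequence $0\to M_1\to M_0\to M\to0$ with $M_0$ free.
Then $\m M_1\to\m M_0\to M$ is a conflation of $\F$, so it splits.
Hence $M$ is a projective $R$-module, and it is free because $R$ is local.
Now $\m M=M$ forces $M=0$.

Thus $\U:=\F^\op$ is contravariantly finite and closed under extensions and summands in $\T_0^\op$, but it does not have enough injectives.
Theorem \ref{thm:C}(1) applies to $\U$, although $\U$ is not a cotorsion class in any extriangulated category.
\end{example}

\section{The heart of a cotorsion pair}\label{sec:heart}
Let $(\U,\V)$ be a \emph{cotorsion pair} in an extriangulated category $\B$.
This means that $\U$ and $\V$ are closed under summands, that $\E(\U,\V)=0$, and that every $X\in\B$ admits conflations
\[
V_X\to U_X\to X\quad\text{and}\quad X\to V^X\to U^X
\]
with $U_X,U^X\in\U$ and $V_X,V^X\in\V$.
Both classes are extension-closed.
The first conflation gives (P1), and the second gives a surjection $h_{U^X}\to e_X$.
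So $\U$ is a precotorsion class.
Put $\W:=\U\cap\V$.
For $X\in\U$ we have $V^X\in\W$, so $\U$ has enough injectives.

We recall the construction of the heart from \cite[Section 2]{LN}.
Let $\B^+$ consist of the objects $X$ admitting a conflation $V\to W\to X$, and $\B^-$ of those admitting a conflation $X\to W\to U$, where $U\in\U$, $V\in\V$ and $W\in\W$.
Put $\H:=\B^+\cap\B^-$.
The \emph{heart} is $\underline{\H}:=\H/[\W]$.
By \cite[Lem.~2.9]{LN}, for every conflation $X\to Y\to U$ with $U\in\U$,
\begin{equation}\label{eq:Bminus}
X\in\B^-\iff Y\in\B^-,
\end{equation}
and $\U\subseteq\B^-$.

Given $X\in\B$, choose a conflation $U_X\to W\to U'$ with $W\in\W$ and $U'\in\U$, realizing an extension $\varepsilon$.
Apply (ET4) to it and to $V_X\to U_X\xto{u}X$.
We obtain conflations
\[
V_X\to W\to X^+\quad\text{and}\quad X\xto{\alpha}X^+\to U',
\]
the second of which realizes $u_*\varepsilon$.
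Dually, there are conflations
\[
X^-\to W'\to U^X\quad\text{and}\quad V'\to X^-\xto{\beta}X
\]
with $W'\in\W$ and $V'\in\V$, where $\beta_*$ sends the extension of the first one to that of $X\to V^X\to U^X$.
Modulo $[\W]$, the assignments $X\mapsto X^+$ and $X\mapsto X^-$ are a left adjoint of $\B^+/[\W]\to\B/[\W]$ and a right adjoint of $\B^-/[\W]\to\B/[\W]$, with unit $\alpha$ and counit $\beta$.
The \emph{cohomological functor} of the pair is
\[
H\colon\B\to\underline{\H},\qquad X\mapsto(X^+)^-.
\]

\begin{theorem}\label{thm:heart}
Let $(\U,\V)$ be a cotorsion pair in an extriangulated category $\B$.
\begin{itemize}
\item[(1)] The assignment $X\mapsto\E(-,X)|_\U$ defines an equivalence $\Psi\colon\underline{\H}\xto{\sim}\lex_\B\U$.
\item[(2)] There is an isomorphism of functors $\Psi\circ H\cong\HH$.
\end{itemize}
\end{theorem}

The proof follows the plan of \cite[Thm.~4.7]{Oga19}, with $e_X$ in place of the restricted Yoneda functor.

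\begin{lemma}\label{lem:reflection}
The morphisms $\HH\alpha$ and $\HH\beta$ are invertible.
\end{lemma}
\begin{proof}
The connecting morphism $h_{U'}\to e_X$ is given by $u_*\varepsilon$, so it factors through the effaceable module $e_{U_X}$.
Since $\HH U'=0$, the sequence \eqref{eq:long} shows that $\HH\alpha$ is invertible.
The map $\beta_*\colon e_{X^-}\to e_X$ is injective because $e_{V'}=0$.
It is surjective because the extension of $X\to V^X\to U^X$ generates $e_X$ and lies in its image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heart}]
(1) We proceed in three steps.

\begin{claim}\label{claim:lex}
If $X\in\B^+$, then $e_X\in\lex_\B\U$, and so $e_X=\HH X$.
\end{claim}
In a conflation $V\to W\to X$ with $V\in\V$ and $W\in\W$, the deflation is a right $\U$-approximation.
Since $e_W=0$, Lemma \ref{lem:torsion} shows that $e_X$ is torsion-free.
It is half-exact by Lemma \ref{lem:extri}(1), hence left exact.
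It lies in $\dfct_\B\U$ by Lemma \ref{lem:relative}.
As $e_W=0$ for all $W\in\W$, this also shows that $\Psi$ is well defined.

\begin{claim}
The functor $\Psi$ is fully faithful.
\end{claim}
Let $X,Y\in\H$, and let $X\to W\xto{q}U$ realize $\delta$, with $W\in\W$ and $U\in\U$.
Then $h_W\to h_U\to e_X\to0$ is exact.
Evaluation at $\delta$ therefore identifies $\Hom(e_X,e_Y)$ with the kernel of $q^*$ in the exact sequence
\[
\B(W,Y)\to\B(X,Y)\xto{f\mapsto f_*\delta}\E(U,Y)\xto{q^*}\E(W,Y).
\]
So $\B(X,Y)\to\Hom(e_X,e_Y)$ is surjective, and every morphism in its kernel factors through $W$.

\begin{claim}
The functor $\Psi$ is dense.
\end{claim}
Let $F\in\lex_\B\U$ be presented by a conflation $K\to U_1\to U_0$.
Two applications of \eqref{eq:Bminus} give $K\in\B^-$ and then $K^+\in\B^-$.
Hence $K^+\in\H$.
By Claim \ref{claim:lex}, Lemma \ref{lem:reflection} and \eqref{eq:embedding},
\[
\Psi(K^+)=\HH K^+\cong\HH K\cong\sa F=F.
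\]

(2) The functor $\HH$ vanishes on $\W$, so it is defined on $\B/[\W]$.
In that category the morphisms $X\xto{\alpha}X^+\xleftarrow{\beta}(X^+)^-$ are natural in $X$.
Lemma \ref{lem:reflection} and Claim \ref{claim:lex} give natural isomorphisms $\HH X\cong\HH((X^+)^-)=\Psi(HX)$.
\end{proof}

Theorem \ref{thm:heart} involves no projective objects.
When there are enough of them, the result takes a simpler form.

\begin{corollary}
Let $(\U,\V)$ be a cotorsion pair in an extriangulated category $\B$ with enough projectives, and let $\P\subseteq\B$ be the subcategory of projectives.
Then $\P\subseteq\U$, and
\[
\underline{\H}\simeq\{F\in\lex\U\mid F(P)=0\text{ for all }P\in\P\}.
\]
\end{corollary}
\begin{proof}
Each $P\in\P$ is a summand of $U_P$, so it lies in $\U$.
A module presented by a deflation of $\B$ vanishes on $\P$.
Conversely, let $F$ be presented by $g\colon U_1\to U_0$ and vanish on $\P$.
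For a deflation $p\colon P\to U_0$ with $P\in\P$, the deflation $(g,p)$ also presents $F$.
Thus $\dfct_\B\U$ consists of the finitely presented modules vanishing on $\P$, and Theorem \ref{thm:heart} applies.
\end{proof}

A triangulated category has enough projectives with $\P=0$, and we recover Ogawa's equivalence $\underline{\H}\simeq\lex\U$.
In general $\lex_\B\U$ cannot be replaced by $\lex\U$.
For example, let $\B$ be a nonzero module category, let $\U=\B$, and let $\V$ be the class of injective modules.
Then the heart is zero, whereas $\lex\U$ contains all representable functors.

\end{document}
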